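\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\cov{\Sigma_R}
\newcommand\alev{\emph{a.e.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of Ballier's theorems on steady maps\\ and stable limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballier characterized the pairs of irreducible sofic shifts related by a steady
factor map that is right-closing, right-continuing, or left and right-continuing
almost-everywhere. Each criterion asks for a factor map onto the minimal
right-resolving cover of the image. We prove the three theorems from two
textbook facts about sofic shifts. One cut-and-paste argument replaces the
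decomposition theory in the original proofs, and the formula
$(x,t)\mapsto\Phi(x)+t$ replaces the extension theorems for continuing codes.
The corresponding descriptions of stable limit sets of cellular automata follow
from an explicit retraction.
\end{abstract}

A cellular automaton is stable when finitely many iterations take the fullshift
onto its limit set. Maass~\cite{maass} began the study of the subshifts that
arise in this way. They are mixing sofic shifts with a receptive fixed point,
and he showed that these conditions suffice among shifts of almost finite type
(AFT). A high iterate of a stable automaton has the same image on the limit set
as on the surrounding fullshift. It is therefore a steady map in the sense of
Barth and Dykstra~\cite{barth}.

Let $\Lambda$ and $\Gamma$ be irreducible sofic shifts, and let $\cov$ be the
minimal right-resolving cover of $\Gamma$. Ballier~\cite[Theorems 2.2, 3.2 and
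4.2]{ballier} proved that there is a steady factor map from $\Lambda$ onto
$\Gamma$ which is
\begin{itemize}
\item right-closing almost-everywhere, if and only if there is such a map onto
$\cov$; when the entropies are equal, if and only if $\Lambda$ has a
right-continuing factor map with a retract onto $\cov$;
\item right-continuing almost-everywhere, if and only if $\Lambda$ factors onto
$\cov$;
\item left and right-continuing almost-everywhere, if and only if $\Lambda$
factors onto $\cov$ and $\Gamma$ is AFT.
\end{itemize}
His proofs of necessity use follower-separated quotients, fiber products and a
number of results on resolving maps, among them those of~\cite{bkm,bmt,putnam}.
His proofs of sufficiency use the extension theorems of
Boyle~\cite[Lemma~2.4]{boyle}, Boyle and Tuncel~\cite[Theorem~5.3]{bt} and
Jung~\cite[Theorem~4.5]{jung}. Continuing codes have since been studied further
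in~\cite{yoo,dj}, but we know of no other proof of these three theorems.

We keep Ballier's plan, which is to decompose a given map through the cover and,
conversely, to extend a map onto the cover. None of the results just listed is
needed to carry it out. For the decomposition, we observe that the state of the
cover can be read from a bounded window of the input (Lemma~\ref{lem:decomp}).
For the extension, the surrounding shift of finite type is ours to choose, so we
add a second track and let it correct the output (Lemma~\ref{lem:ext}). The same
two lemmas serve in the closing, continuing and AFT cases, apart from the
extension in the closing case, which is immediate.

Several ingredients have earlier sources. Playing a retract against follower
separation comes from~\cite[Lemma~3.1]{ballier}, and computing a state of the
cover from a bounded window is in the spirit of Krieger~\cite{krieger}.
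Propositions~\ref{prop:clco} and~\ref{prop:cocl} are essentially Propositions 1.2
and 1.3 of~\cite{ballier}, the first going back to~\cite[Lemma~2.5]{putnam}. We
prove them directly, using the classical minimal-cardinality argument for magic
words~\cite{hedlund,lm} and the standard device of a lexicographically least
pre-image (compare~\cite{mpw}). Lemma~\ref{lem:ext} is a form of the usual
factorization of a map through its graph. The retraction in
Proposition~\ref{prop:retr} is a familiar one~\cite{boyle,maass,ps}, modified so
as to be continuing.

Section~\ref{sec:defs} contains the definitions and basic results.
Sections~\ref{sec:closing}, \ref{sec:cont} and~\ref{sec:aft} treat the three
theorems in turn, each with a lemma, the theorem, and its consequence for
cellular automata. The theorems are numbered as in~\cite{ballier}.

\section{Definitions and basic results}\label{sec:defs}

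\subsection*{Subshifts and transitive configurations}
We use the vocabulary of~\cite{lm}. Subshifts are nonempty, maps between them are
sliding block codes, SFT stands for subshift of finite type, and $h$ denotes
entropy. Throughout, $\Lambda$ and $\Gamma$ are irreducible sofic shifts.

A configuration $x$ of a subshift is \emph{left-transitive} if every word of the
subshift appears in $x_{(-\infty,0]}$. Every word then appears arbitrarily far to
the left, so the property is unaffected by shifting $x$ or changing a right tail.
\emph{Right-transitive} is the mirror notion, and \emph{doubly transitive} means
both. Factor maps preserve these properties, and doubly transitive configurations
are dense in an irreducible sofic shift.

\subsection*{Minimal right-resolving cover}
Apart from higher block recoding and the fact that factor maps do not increase
entropy, we use two results from the literature.
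\begin{enumerate}
\item[(F1)] \cite[Section~3.3]{lm} The minimal right-resolving presentation of an
irreducible sofic shift is a finite, strongly connected, labelled graph with the
following properties. The edges leaving a vertex have distinct labels. Distinct
vertices have distinct \emph{follower sets}, the follower set of a vertex being
the set of labels of paths leaving it. Some word of the shift is
\emph{synchronizing}: all paths with that label end at the same vertex.
\item[(F2)] \cite[Corollary~4.4.9]{lm} A proper subshift of an irreducible sofic
shift has strictly smaller entropy.
\end{enumerate}
We write $E$ for the edge set of this graph for $\Gamma$, $\cov\subseteq E^\Z$ for
its edge shift, and $\pi_R:\cov\to\Gamma$ for the labelling.

Let $y\in\Gamma$ be left-transitive. A synchronizing word appears in $y$
arbitrarily far to the left, so each ray $y_{(-\infty,n]}$ labels exactly one
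left-infinite path. Hence $y$ has a unique pre-image $\widehat y\in\cov$, its
\emph{lift}, and for every right-infinite sequence $w$,
\begin{equation}\label{eq:follow}
y_{(-\infty,n]}\,w\in\Gamma
\iff
w\text{ labels a path starting at the end of the edge }\widehat y_n.
\end{equation}

\subsection*{Closing and continuing maps}
Let $f:X\to Y$ be a factor map. It is \emph{right-closing} if two configurations
that agree on some ray $(-\infty,n]$ and have the same image are equal. It is
\emph{right-closing almost-everywhere} (\alev) if this holds for left-transitive
configurations.

It is \emph{right-continuing with retract $N\geq0$} if, whenever $x\in X$,
$y\in Y$ and $f(x)=y$ on $(-\infty,N]$, there is $x'\in X$ with $x'=x$ on
$(-\infty,0]$ and $f(x')=y$. It is \emph{right-continuing \alev} with retract $N$
if this holds for left-transitive $y$. In this paper ``continuing'' always
includes the existence of a retract. The left-hand notions are the mirror images,
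and \emph{bi-continuing} means left and right-continuing.

Conjugating the domain preserves all these properties, with a possibly different
retract. By lifting in two steps, we also obtain:
\begin{equation}\label{eq:comp}
\parbox{0.85\textwidth}{if $\psi$ is right-continuing and $g$ is
right-continuing (resp.\ right-continuing \alev), then so is $g\circ\psi$, with
the sum of the retracts; likewise on the left.}
\end{equation}
By~\eqref{eq:follow}, $\pi_R$ is right-continuing \alev\ with retract $0$.

\subsection*{From closing to continuing and back}

\begin{prop}\label{prop:clco}
A right-closing \alev\ factor map $f:\Lambda\to\Gamma$ is right-continuing \alev
\end{prop}

\begin{proof}
Recode so that $f$ is one-block. In the graph given by (F1) for $\Lambda$, call
the $f$-image of the label of an edge its \emph{colour}. Let $D$ be the number of
ordered pairs of vertices.

Two paths of length $D+1$ with the same initial vertex and the same colours have
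the same first edge. Indeed, the pair of vertices reached after $i$ steps is the
same for two values of $i\in[1,D+1]$. Repeat the steps between these two times
forever, and precede both paths by a common left-transitive past. The labels of
the resulting paths have the same image, so they are equal, and hence so are the
first edges. By induction,
\begin{equation}\label{eq:delay}
\text{the initial vertex and the colours of a path determine all but its last $D$ edges.}
\end{equation}

For a $\Gamma$-word $w$ of length at least $D$, let $T(w)$ be the set of vertices
at which a path coloured $w$ can be $D$ steps before its end. Choose $m$ with
$|T(m)|$ minimal, and let $mw$ be a $\Gamma$-word. After $|m|-D$ steps, a path
coloured $mw$ is at a vertex of $T(m)$. By~\eqref{eq:delay}, this vertex
determines its vertex in $T(mw)$. Since $|T(mw)|\geq|T(m)|$, \emph{every} vertex
of $T(m)$ is used in this way.

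Now let $f(x)=y$ on $(-\infty,D]$, with $y$ left-transitive, and let $e$ be a path
labelled $x$. Some occurrence of $m$ in $y$ ends at a coordinate $i+D$ with
$i\leq0$. The end of $e_i$ lies in $T(m)$, so it starts a path coloured
$y_{(i,n]}$ for every large $n$. By compactness it starts a path coloured
$y_{(i,\infty)}$, which agrees with $e$ on $(i,0]$ by~\eqref{eq:delay}. Append
this path to $e_{(-\infty,i]}$. The label $x'$ of the result satisfies $x'=x$ on
$(-\infty,0]$ and $f(x')=y$.
\end{proof}

\begin{prop}\label{prop:cocl}
If $h(\Lambda)=h(\Gamma)$, a right-continuing \alev\ factor map
$f:\Lambda\to\Gamma$ is right-closing \alev
\end{prop}

\begin{proof}
Recode so that $f$ is one-block, and let $N$ be a retract. Suppose that $x$ and
$x'$ are left-transitive, have the same image, and first differ at coordinate $0$.
Order the alphabet so that $x'_0<x_0$. Choose $k$ such that $x_{[-k,-1]}$ is
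synchronizing for $\Lambda$, and put $v=x_{[-k,N]}$.

Fix a doubly transitive $p\in\Lambda$. In the compact set of those $q\in\Lambda$
with $q=p$ on $(-\infty,0]$ and $f(q)=f(p)$, choose $q$ with $q_{[1,\infty)}$
lexicographically least. Then $v$ does not appear in $q_{[1,\infty)}$. For if
$q_{[j-k,j+N]}=v$ with $j\geq1$, then $q'=q_{(-\infty,j)}\,x'_{[0,\infty)}$ lies
in $\Lambda$ by synchronization, and $f(q')=f(p)$ on $(-\infty,j+N]$. So some
pre-image of $f(p)$ agrees with $q'$ on $(-\infty,j]$, and it is smaller than $q$.

The limit points of the shifts $\sigma^n(q)$, $n\to+\infty$, thus form a subshift
$\Lambda'\subseteq\Lambda$ that omits $v$. It maps onto $\Gamma$ because $f(q)$ is
right-transitive. By (F2), $h(\Gamma)\leq h(\Lambda')<h(\Lambda)$, a
contradiction.
\end{proof}

\subsection*{Steady maps}
A factor map $f:\Lambda\to\Gamma$ is \emph{$\Sigma$-steady} if $\Sigma$ is an SFT
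containing $\Lambda$ to which $f$ extends with $f(\Sigma)=\Gamma$. It is
\emph{steady} if this holds for some $\Sigma$, which need not be irreducible. As
in~\cite{ballier}, a steady map is called right-closing \alev\ when
$f:\Lambda\to\Gamma$ is so, and right-continuing or bi-continuing \alev\ when
$f:\Sigma\to\Gamma$ is so.

Let $\Lambda\subseteq A^\Z$ and let $\varphi:\Lambda\to\cov$ be a factor map.
Defining its local rule arbitrarily on the words that do not appear in $\Lambda$
extends it to a map $\Phi:A^\Z\to E^\Z$. The set $\Phi^{-1}(\cov)$ is an SFT
containing $\Lambda$, so $\varphi$ and $\pi_R\circ\varphi$ are always steady.

\subsection*{Cellular automata and their limit sets}
A \emph{cellular automaton} is a map $F:B^\Z\to B^\Z$. It is \emph{stable with
limit set $\Omega$} if $F^n(B^\Z)=F^{n+1}(B^\Z)=\Omega$ for some $n\geq1$. Then
$\Omega$ is a factor of a fullshift, hence irreducible and sofic, and
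$F^n:\Omega\to\Omega$ is $B^\Z$-steady. We call $F$ right-closing,
right-continuing or bi-continuing \alev\ when this steady map is so. The next
proposition is needed only for the corollaries on cellular automata.

\begin{prop}\label{prop:retr}
If $\cov$ is a factor of a fullshift, there are an alphabet $C\supseteq E$ and a
bi-continuing factor map $r:C^\Z\to\cov$ that is the identity on $\cov$.
\end{prop}

\begin{proof}
Since $\cov$ contains a constant configuration, its graph has a loop $\ell$ at
some vertex $o$. For a suitable $L\geq1$ we can therefore fix paths of length
exactly $L$ from $o$ to each vertex and from each vertex to $o$. Let $C$ consist
of $E$ and a marked copy of $E$.

Cut $x\in C^\Z$ before each coordinate $i$ such that $x_i$ is marked or
$x_{i-1}x_i$ is not a path, and then erase the marks. The pieces are finite or
infinite paths. Replace each piece shorter than $2L$ by repetitions of $\ell$. If
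any other piece starts at a vertex other than $o$, replace its first $L$ edges by
the fixed path from $o$ with the same end. Treat the ends of pieces
symmetrically. The result $r(x)$ is a path that passes through $o$ at every cut.
The rule has radius at most $2L$, and it fixes the configurations of $\cov$.

Let $y\in\cov$ agree with $r(x)$ on $(-\infty,3L]$. Suppose that there is a cut
before some $p\in[1,3L]$. Let $x'$ be $x$ on $(-\infty,p)$ and $y$ on
$[p,\infty)$, with coordinate $p$ marked. The pieces to the left of $p$ are those
of $x$, and the last piece starts at $o$, so $r$ leaves it unchanged. Hence
$r(x')=y$. If there is no such cut, $[0,3L]$ lies in one piece, so $x=r(x)=y$ on
$[L,2L]$. Let $x'$ be $x$ on $(-\infty,2L]$ and $y$ on $[2L,\infty)$. This keeps
the beginning of that piece and prolongs it along $y$, so again $r(x')=y$. Thus
$r$ is right-continuing. The mirror argument, run on $[-3L-1,-1]$ so that the
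added mark has a negative coordinate, shows that $r$ is left-continuing.
\end{proof}

\section{Right-closing almost-everywhere steady maps}\label{sec:closing}

The following lemma provides the map onto the cover in all three theorems. We use
it with $X=\Lambda$ in this section and with $X=\Sigma$ in the next two.

\begin{lemma}\label{lem:decomp}
Let $f:\Lambda\to\Gamma$ be $\Sigma$-steady, let $X$ be $\Lambda$ or $\Sigma$, and
suppose that $f:X\to\Gamma$ is right-continuing \alev
\begin{enumerate}
\item[(a)] There is $M$ such that, for $x\in X$ with $f(x)$ left-transitive, the
edge $\widehat{f(x)}_0$ depends only on $x_{[-M,M]}$.
\item[(b)] There is a factor map $\varphi:\Lambda\to\cov$ with
$f=\pi_R\circ\varphi$ on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Recode so that $\Sigma$ is one-step and $f$ is one-block, and let $N$ be a
retract. Let $x,u\in X$ agree on $[0,N]$ and have left-transitive images. Suppose
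that $f(x)_{(-\infty,N]}\,w\in\Gamma$. This configuration equals $f(x')$ for some
$x'\in X$ with $x'_0=x_0=u_0$. Then $u_{(-\infty,0]}\,x'_{[1,\infty)}$ lies in
$\Sigma$, so its image $f(u)_{(-\infty,N]}\,w$ lies in $\Gamma$.

By symmetry and~\eqref{eq:follow}, the edges $\widehat{f(x)}_N$ and
$\widehat{f(u)}_N$ end at vertices with the same follower set, hence at the same
vertex. This vertex and the label $f(x)_{N+1}$ determine the next edge. So
$x_{[0,N+1]}$ determines $\widehat{f(x)}_{N+1}$, and (a) follows by shifting.

(b) Every $\Lambda$-word appears in a left-transitive configuration of $\Lambda$.
The rule in (a) therefore defines a map $\varphi$ on $\Lambda$ with
$\varphi(x)=\widehat{f(x)}$ for left-transitive $x$. By density,
$\varphi(\Lambda)\subseteq\cov$ and $\pi_R\circ\varphi=f$. If $z\in\cov$ is
left-transitive, write $\pi_R(z)=f(x)$ with $x\in\Lambda$. Uniqueness of lifts
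gives $\varphi(x)=z$. So the closed set $\varphi(\Lambda)$ is dense, and $\varphi$
is onto.
\end{proof}

\begin{theorem}\label{thm:closing}
Let $\Lambda$ and $\Gamma$ be irreducible sofic shifts, and consider the
existence of:
\begin{enumerate}
\item[(i)] a right-closing \alev\ steady factor map $\Lambda\to\Gamma$;
\item[(ii)] a right-closing \alev\ factor map $\Lambda\to\cov$ (necessarily
steady);
\item[(iii)] a right-continuing factor map $\Lambda\to\cov$ with a retract.
\end{enumerate}
Then (i) and (ii) are equivalent and imply (iii). If $h(\Lambda)=h(\Gamma)$, all
three are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): By Proposition~\ref{prop:clco} and Lemma~\ref{lem:decomp},
the given map is $f=\pi_R\circ\varphi$. Any pair identified by $\varphi$ is
identified by $f$, so $\varphi$ is right-closing \alev

(ii)$\Rightarrow$(i): If $\varphi$ is the given map, then $\pi_R\circ\varphi$ is
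steady, and it is right-closing \alev\ by uniqueness of lifts.

(ii)$\Rightarrow$(iii): By Proposition~\ref{prop:clco}, the given map $\varphi$ is
right-continuing \alev, say with retract $N$. We pass to the limit as
in~\cite[Proposition~1.4]{ballier}. Let $z\in\cov$ agree with $\varphi(x)$ on
$(-\infty,N]$, and take left-transitive $x^n\to x$. For large $n$ we have
$\varphi(x^n)_N=z_N$, so $z^n=\varphi(x^n)_{(-\infty,N]}\,z_{(N,\infty)}$ is a
left-transitive configuration of $\cov$, and $z^n\to z$. Choose a pre-image of
$z^n$ that agrees with $x^n$ on $(-\infty,0]$. Any limit point of these is a
pre-image of $z$ that agrees with $x$ on $(-\infty,0]$.

(iii)$\Rightarrow$(i) for equal entropies: If $\varphi$ is the given map, then
$\pi_R\circ\varphi:\Lambda\to\Gamma$ is steady. It is right-continuing \alev\ on
$\Lambda$ by~\eqref{eq:comp}, hence right-closing \alev\ by
Proposition~\ref{prop:cocl}.
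\end{proof}

\begin{cor}\label{cor:closing}
A subshift is the limit set of a right-closing \alev\ stable cellular automaton
if and only if it is a factor of a fullshift and has a right-closing \alev\
(equivalently, a right-continuing) factor map onto its minimal right-resolving
cover.
\end{cor}

\begin{proof}
Necessity and the equivalence follow from Theorem~\ref{thm:closing} with
$\Lambda=\Gamma$. Conversely, let $\Gamma\subseteq A^\Z$ be a factor of a
fullshift and $\varphi:\Gamma\to\cov$ a right-closing \alev\ factor map. Extend
$\varphi$ to $\Phi:A^\Z\to E^\Z$, and take $r$ from Proposition~\ref{prop:retr}.
The automaton $F=\pi_R\circ r\circ\Phi$ equals $\pi_R\circ\varphi$ on $\Gamma$,
and $F(A^\Z)=F(\Gamma)=\Gamma$.
\end{proof}

\section{Right-continuing almost-everywhere steady maps}\label{sec:cont}

We now need an extension that is continuing on the surrounding SFT. We obtain it
by placing $\Lambda$, as the graph of $\varphi$, inside a product, and then
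changing coordinates.

\begin{lemma}\label{lem:ext}
Let $\Lambda\subseteq A^\Z$, let $S\subseteq C^\Z$ be an SFT, and let
$\varphi:\Lambda\to S$ be a map. Then $\varphi$ extends to a factor map
$\psi:\Sigma\to S$, bi-continuing with retract $0$, on an SFT
$\Sigma\supseteq\Lambda$ conjugate to $A^\Z\times S$. If $S=C^\Z$, then $\Sigma$
is a fullshift.
\end{lemma}

\begin{proof}
Identify $C$ with a cyclic group, and $A$ with $A\times\{0\}\subseteq A\times C$.
Extend $\varphi$ arbitrarily to $\Phi:A^\Z\to C^\Z$. With coordinatewise
addition, put
\[
\psi(x,t)=\Phi(x)+t,\qquad
\Sigma=\{(x,t)\in(A\times C)^\Z:\ \Phi(x)+t\in S\}.
\]
Then $\Sigma$ contains $\Lambda$, and $\psi$ extends $\varphi$. The map
$(x,t)\mapsto(x,\psi(x,t))$ is a conjugacy from $\Sigma$ onto the SFT
$A^\Z\times S$. Given $(x,t)\in\Sigma$ and $z\in S$, the configuration
$(x,z-\Phi(x))$ is a pre-image of $z$ in $\Sigma$. It agrees with $(x,t)$ at every
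coordinate where $z$ agrees with $\psi(x,t)$.
\end{proof}

\begin{theorem}\label{thm:cont}
Let $\Lambda$ and $\Gamma$ be irreducible sofic shifts. There is a
right-continuing \alev\ steady factor map $\Lambda\to\Gamma$ if and only if
$\Lambda$ factors onto $\cov$.
\end{theorem}

\begin{proof}
$\Rightarrow$: Apply Lemma~\ref{lem:decomp}(b) with $X=\Sigma$.

$\Leftarrow$: Extend a factor map $\Lambda\to\cov$ to $\psi:\Sigma\to\cov$ by
Lemma~\ref{lem:ext}. Then $f=\pi_R\circ\psi$ satisfies
$f(\Sigma)=f(\Lambda)=\Gamma$, and it is right-continuing \alev\ on $\Sigma$
by~\eqref{eq:comp}.
\end{proof}

The SFT $\Sigma$ constructed here is irreducible, and its alphabet is larger than
that of $\Lambda$. The definition of a steady map allows this, and the argument
of~\cite{ballier} needs the same freedom. The extension theorems used there
require $h(\Sigma)>h(\cov)$, which is impossible over the original alphabet when
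$\Lambda$ is a fullshift of entropy $h(\Gamma)$.

\begin{cor}\label{cor:cont}
A subshift is the limit set of a right-continuing \alev\ stable cellular
automaton if and only if it is a factor of a fullshift and factors onto (that is,
is weakly conjugate to) its minimal right-resolving cover.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thm:cont}. Conversely, let $\Gamma$ be a
factor of a fullshift and $\varphi:\Gamma\to\cov$ a factor map. Take
$r:C^\Z\to\cov$ from Proposition~\ref{prop:retr}. Lemma~\ref{lem:ext} with
$S=C^\Z$ extends $\varphi$ to a bi-continuing map $\psi:B^\Z\to C^\Z$ on a
fullshift containing $\Gamma$. The automaton $F=\pi_R\circ r\circ\psi$ satisfies
$F(B^\Z)=F(\Gamma)=\Gamma$, and it is right-continuing \alev\
by~\eqref{eq:comp}.
\end{proof}

\section{AFT shifts}\label{sec:aft}

The shift $\Gamma$ is \emph{AFT} if $\pi_R$ is left-closing. The maps $\psi$ and
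$r$ above are already bi-continuing, so it only remains to see why the AFT
property is necessary.

\begin{lemma}\label{lem:aft}
If there is a bi-continuing \alev\ steady factor map $f:\Lambda\to\Gamma$, then
$\Gamma$ is AFT.
\end{lemma}

\begin{proof}
Let $N$ be a left retract of $f:\Sigma\to\Gamma$, and take $M$ from
Lemma~\ref{lem:decomp}(a) with $X=\Sigma$. Let $z,z'\in\cov$ have the same label
and agree on $[1,\infty)$. It suffices to show that $z_0=z'_0$.

Choose doubly transitive $u,u'\in\cov$ that agree with $z,z'$ respectively on
$[-M-N,1]$, and with each other on $[1,\infty)$. Their labels agree on
$[-M-N,\infty)$. Pick $x\in\Sigma$ with $f(x)=\pi_R(u)$. Since $f$ is
left-continuing \alev, there is $x'\in\Sigma$ with $f(x')=\pi_R(u')$ and $x'=x$ on
$[-M,\infty)$. The lifts of $f(x)$ and $f(x')$ are $u$ and $u'$, so
Lemma~\ref{lem:decomp}(a) gives $u_0=u'_0$, that is, $z_0=z'_0$.
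\end{proof}

\begin{theorem}\label{thm:aft}
Let $\Lambda$ and $\Gamma$ be irreducible sofic shifts. There is a bi-continuing
\alev\ steady factor map $\Lambda\to\Gamma$ if and only if $\Lambda$ factors onto
$\cov$ and $\Gamma$ is AFT.
\end{theorem}

\begin{proof}
$\Rightarrow$: Combine Theorem~\ref{thm:cont} and Lemma~\ref{lem:aft}.

$\Leftarrow$: The map $\pi_R$ is left-closing, hence left-continuing \alev\ by the
mirror image of Proposition~\ref{prop:clco}. By~\eqref{eq:comp}, the steady map
$\pi_R\circ\psi$ from the proof of Theorem~\ref{thm:cont} is then bi-continuing
\alev
\end{proof}

\begin{cor}\label{cor:aft}
A subshift is the limit set of a bi-continuing \alev\ stable cellular automaton
if and only if it is a factor of a fullshift, is AFT, and factors onto its
minimal right-resolving cover.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thm:aft}. Conversely, $\pi_R$ is bi-continuing
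\alev\ as above, and hence so is the automaton $\pi_R\circ r\circ\psi$ of
Corollary~\ref{cor:cont}.
\end{proof}

Ballier~\cite[Corollary~4.3]{ballier} also notes that, by results of Maass and
Ashley, the third condition in Corollary~\ref{cor:aft} follows from the first two.
We neither use nor reprove that fact.

\section{Conclusions and questions}\label{sec:concl}

Theorem~\ref{thm:cont} rests only on Lemmas~\ref{lem:decomp} and~\ref{lem:ext},
and involves neither entropy nor conditions on periodic points.
Theorems~\ref{thm:closing} and~\ref{thm:aft} also need the comparison of closing
with continuing maps, in which entropy is used once. The extension theorems
of~\cite{boyle,bt,jung} say more than Lemma~\ref{lem:ext}, since they allow the
larger shift to be prescribed in advance. That extra strength is not needed for
the characterizations.

Ballier, Guillon and Kari~\cite{bgk} conjectured that every stable limit set is
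weakly conjugate to an SFT, and our arguments do not decide this. They do isolate
a sufficient condition: an automaton reaching the limit set for which the lift of
the output can be read from a bounded window of the input. Does every stable
limit set admit such an automaton? By Lemma~\ref{lem:decomp} and
Corollary~\ref{cor:cont}, this is equivalent to the right-continuing part
of~\cite[Question~2]{ballier}.

\end{document}
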